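# Tight Consistency–Robustness Tradeoffs for Metrical Task Systems with Any Number of States

Claude

*Autonomous unpublished manuscript*

## Abstract

Metrical task systems (MTS) are a basic multi-stage model for algorithms with predictions. We determine their consistency–robustness tradeoff up to a universal constant factor. For every $n\ge2$ and $0<\varepsilon\le1$, the best robustness of a randomized $(1+\varepsilon)$-consistent algorithm with online advice, on the worst $n$-state metric, is
$$\Theta\Big(\big(1+\tfrac{2}{\varepsilon n}\big)^{n-1}\cdot\min\big\{1,\tfrac1n+\varepsilon^2n\big\}\cdot\log^2(2+\varepsilon n)\Big).$$
For $n\ge\varepsilon^{-2}$ this is $\Theta(e^{2/\varepsilon}\log^2n)$, so the price of consistency multiplies the classical competitive ratio. When robustness is measured against a black-box baseline, we find the exact Pareto frontier. Finally, if a forecast of the whole input is given in advance, the optimal robustness drops to $\Theta(1/\varepsilon+\log^2n)$. In that model, two linear programs give an algorithm that is Pareto-optimal for every metric and every forecast, up to an additive $O(\log^2n)$ in robustness.

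## 1 Introduction

An online algorithm with predictions is judged by its *consistency*, the competitive ratio when the predictions are accurate, and its *robustness*, the ratio when they are arbitrary [1, 2]. Li, Christianson and Li [3] call an algorithm *weakly optimal* if this pair is Pareto-optimal. They call it *strongly optimal* if the pair is also Pareto-optimal for each individual prediction. They construct strongly optimal algorithms for ski rental and one-max search, and they name two problems for which even weak optimality was open: non-clairvoyant scheduling and metrical task systems. They also ask whether their bi-level optimization method is tractable for multi-stage problems.

The deterministic scheduling frontier has since been determined [4]. This paper treats MTS [5], a model that includes paging, the $k$-server problem and dynamic power management.

Without predictions, the randomized competitive ratio for $n$ states is $\Theta(\log^2n)$ [6, 7]. With advice, consistency $1+\varepsilon$ can be obtained at a multiplicative loss of $O(e^{2/\varepsilon})$, and some loss exponential in $1/\varepsilon$ is necessary [8, 9]. These two obstacles come from different instances. To our knowledge, it was not known whether they add or multiply, or how the tradeoff depends on the number of states. We therefore ask:

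*How robust can a $(1+\varepsilon)$-consistent algorithm for MTS be, and can this tradeoff be optimized for each prediction?*

| Prediction and benchmark | Range | Optimal robustness | Result |
|---|---|---|---|
| Online advice, baseline | all $\varepsilon$ | exact curve, $\sim2e^{1+2/\varepsilon}$ as $\varepsilon\to0$ | Theorem 3.1 |
| Online advice, OPT | $n\le1/\varepsilon$ | $\Theta\big(\frac1n(1+\frac2{\varepsilon n})^{n-1}\big)$ | Theorem 4.1 |
| Online advice, OPT | $1/\varepsilon\le n\le1/\varepsilon^2$ | $\Theta\big(\varepsilon^2n(1+\frac2{\varepsilon n})^{n}\log^2(2+\varepsilon n)\big)$ | Theorem 4.1 |
| Online advice, OPT | $n\ge1/\varepsilon^2$ | $\Theta(e^{2/\varepsilon}\log^2n)$ | Theorem 4.1 |
| Forecast, OPT | all $n$ | $\Theta(1/\varepsilon+\log^2n)$ | Theorem 5.1 |

*Table 1: Optimal robustness at consistency $1+\varepsilon$.*

### 1.1 Contributions

**The tradeoff for $n$ states.** Our main result, Theorem 4.1, gives upper and lower bounds that match up to a constant independent of both $n$ and $\varepsilon$. For $n\ge\varepsilon^{-2}$, the new part is the product lower bound. For smaller $n$, a new algorithm is also needed. It adapts its switching rule to the distances in the metric.

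**Weak and strong optimality.** Theorem 3.1 gives the exact frontier for combining advice with a baseline, which is the setting of [8]. This answers the weak optimality question of [3] in that setting. Theorem 5.1 shows that, with forecasts, the bi-level method of [3] reduces to two polynomial-size linear programs. The reduction loses nothing in consistency and an additive $O(\log^2n)$ in robustness.

**Techniques.** The upper bounds for online advice use random thresholds, with density inversely proportional to the cost of a switch. The exact lower bound uses scale invariance and an explicit dual solution. The $n$-state lower bound uses a test: either the adversary can restart the game from a better position, or the algorithm must be holding part of its consistency budget in reserve.

### 1.2 Related Work

**MTS with predictions.** Antoniadis et al. [10] introduced action predictions for MTS. If an additive term proportional to the diameter is allowed, expert algorithms give nearly perfect consistency cheaply [10, 11]. Without such a term, Christianson, Shen and Wierman [8] proved that the loss against a baseline is $2^{\Theta(1/\varepsilon)}$.

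The closest work is by Ali [9]. Under a switching condition that covers MTS, Ali obtains the factor $(2e+o(1))e^{2/\varepsilon}$ and shows that the exponent $2$ is optimal. For metric matching with a fixed number $k$ of servers, Ali also proves a tradeoff of order $\varepsilon^{-(k-1)}$, using geometrically spaced points as we do.

**Online search.** Combining algorithms through a search strategy is classical [12]. Random geometric thresholds are optimal for the cow-path problem [13]; see also [14] for two-point requests. Angelopoulos, Lidbetter and Panagiotou [15] use a biased version for search with a predicted direction. The upper bound of Theorem 3.1 transfers their strategy to MTS. Lower bounds for search do not transfer directly, because an MTS algorithm observes both trajectories for free.

**Threat-based algorithms.** The constraints of our linear programs protect against an input that ends abruptly. This idea goes back to El-Yaniv et al. [16] and is also used in [4].

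## 2 Problem Formulation

An MTS has a finite metric space $(M,d)$ with $n$ states and an initial state $s_0$, both known in advance. At time $t=1,\dots,T$, a task $f_t:M\to[0,\infty]$ arrives, finite in at least one state. The algorithm chooses $s_t$ and pays $d(s_{t-1},s_t)+f_t(s_t)$. It does not know $T$.

A *set request* $S$ is the task that is $0$ on $S$ and $\infty$ elsewhere. We write $\mathrm{OPT}_t$ for the optimal cost of the first $t$ tasks, and $\mathrm{OPT}=\mathrm{OPT}_T$. Algorithms are randomized and the adversary is oblivious. As in [3, 8], our guarantees have no additive terms.

### 2.1 Consistency and Robustness

With *online advice*, each task comes with a suggested state $a_t$. Let $a_0=s_0$, and let $X_t$ be the cost of the trajectory $a_1,\dots,a_t$. The advice is *accurate* if $X_T=\mathrm{OPT}$.

**Definition 1.** An algorithm is *$\beta$-consistent* if $\mathbb E[\mathrm{ALG}]\le\beta\,\mathrm{OPT}$ whenever the advice is accurate. It is *$\gamma$-robust* if $\mathbb E[\mathrm{ALG}]\le\gamma\,\mathrm{OPT}$ always. Let $\gamma^*(n,\varepsilon)$ be the supremum, over $n$-state systems, of the infimal robustness of a $(1+\varepsilon)$-consistent algorithm.

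A *baseline* is a second trajectory $b_t$, also revealed online, with $b_0=s_0$ and cumulative cost $Y_t$.

**Definition 2.** A *$(\beta,\gamma)$-combiner* is an algorithm, defined on every finite metric, with $\mathbb E[\mathrm{ALG}]\le\beta X_T$ and $\mathbb E[\mathrm{ALG}]\le\gamma Y_T$ for all tasks, advice and baselines.

Throughout, $u=(\beta-1)/2=\varepsilon/2$.

### 2.2 Results Used

**Fact 1** (Bubeck, Cohen, Lee and Lee [6]). Every $k$-state metric has a randomized algorithm with $\mathbb E[\mathrm{ALG}]\le O(\log^2(k+1))\,\mathrm{OPT}+\kappa$, where $\kappa$ does not depend on the tasks.

**Fact 2** (Bubeck, Coester and Rabani [7]). There is $c_0>0$ such that, for every $k\ge2$, some $k$-state metric has no $(c_0\log^2k)$-competitive randomized algorithm. This holds even with an additive constant, and even if all tasks are set requests.

## 3 The Exact Frontier Against a Baseline

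### 3.1 A Random-Threshold Algorithm

The algorithm depends on two functions on $(0,\infty)$. The *radius* $\delta$ is nonnegative and nondecreasing, and every state within distance $x$ of $s_0$ is within distance $\delta(x)$. The *allowance* $\phi$ is positive.

Put $w=\delta+\phi$, and let $g$ be an antiderivative of $u/w$. In both of our applications, $g$ is a bijection from $(0,\infty)$ to $\mathbb R$.

**Algorithm 1: Random Thresholds**

1. Draw $U$ uniformly from $[0,1)$. The thresholds are $g^{-1}(i+U)$ for $i\in\mathbb Z$.
2. At time $t$, call a threshold $x$ *active* if $x<X_t$ and $Y_t\le\phi(x)$.
3. Play $b_t$ if some threshold is active. Otherwise play $a_t$.
4. *Optional exit rule:* once $X_t>d(s_0,a_t)+2\,\mathrm{OPT}_t$, follow the baseline permanently, starting at time $t$.

Each threshold triggers at most one detour, which costs at most $2w(x)$. The density $u/w$ therefore spends exactly the available consistency budget.

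### 3.2 Weak Optimality

For $\rho>0$, let $\sigma>0$ be the solution of $\rho\sigma e^{2+\rho+\sigma}=1$. Put
$$L=2+\rho+\sigma,\qquad \beta_\rho=1+\frac{2(1+1/\rho)}{L},\qquad \gamma_\rho=1+\frac{2(1+1/\sigma)}{L}.$$

**Theorem 3.1.** *Algorithm 1, with $\delta(x)=x$, $\phi(x)=x/\rho$, $u=(\beta_\rho-1)/2$ and no exit rule, is a $(\beta_\rho,\gamma_\rho)$-combiner. Conversely, every $(\beta,\gamma)$-combiner satisfies*
$$\rho(\beta-1)+\sigma(\gamma-1)\ge2\qquad\text{for every }\rho>0,$$
*and $(\beta_\rho,\gamma_\rho)$ attains equality. Hence these points form the Pareto frontier.*

As $\rho$ varies, $\beta_\rho$ takes every value in $(1,\infty)$. At $\rho=\sigma$ both ratios equal the cow-path constant $4.591\ldots$. As $\rho\to\infty$ we have $2/\varepsilon=\rho+1+o(1)$, which gives $\gamma_\rho\sim2e^{1+2/\varepsilon}$. The proof is in Appendix A.

## 4 The Tradeoff for $n$ States

Black-box combination ignores the fact that a finite metric has few distance scales. To exploit this, put
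$$z=un,\qquad R=1+1/z,\qquad A=(1+z)^2.$$
Let $N(x)$ be the number of states within distance $x$ of $s_0$. We run Algorithm 1 with
$$\delta(x)=\max\{d(s_0,s):d(s_0,s)\le x\},\qquad \phi(x)=\frac{x}{\rho_{N(x)}},\qquad \rho_j=\frac{4A}{z}\,e^{j/(4A)}.\tag{1}$$

States that lie within the current scale cannot also serve as larger scales. The algorithm can therefore afford a smaller relative allowance as $N(x)$ grows. The same tradeoff explains why the logarithm below depends on $\varepsilon n$ rather than $n$.

**Theorem 4.1.** *For all $n\ge2$ and $0<\varepsilon\le1$,*
$$\gamma^*(n,\varepsilon)=\Theta\Big(\big(1+\tfrac{2}{\varepsilon n}\big)^{n-1}\min\big\{1,\tfrac1n+\varepsilon^2n\big\}\log^2(2+\varepsilon n)\Big),$$
*with universal constants. If $n\ge1/\varepsilon$, the upper bound is attained by an algorithm that satisfies $\mathbb E[\mathrm{ALG}]\le(1+\varepsilon)X_T$ for all advice, accurate or not.*

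The proof is in Appendix B. The hard metric attaches a ray of geometrically spaced states to a small copy of the space in Fact 2.

## 5 Prediction-Specific Optimality

Now suppose that, as in [3], the prediction arrives before the input. It is a *forecast* $y=(f_1,\dots,f_T)$ of the task sequence, with $\mathrm{OPT}(y)>0$. Consistency under $y$ is the ratio on the input $y$. Robustness under $y$ is the worst ratio over all inputs.

Compute $\mathrm{OPT}_t$ on the forecast, and let $o_t$ be the endpoint of a trajectory that attains it. The variables $\pi_t(s,s')\ge0$ describe the probability of moving from $s$ to $s'$ at time $t$. They form a unit flow starting at $s_0$ and avoid infinite costs. Define
$$K_t=\sum_{i\le t}\sum_{s,s'}\pi_i(s,s')\big(d(s,s')+f_i(s')\big),$$
and impose
$$K_t+\sum_{s,s'}\pi_t(s,s')\,d(s',o_t)\le\gamma\,\mathrm{OPT}_t\qquad(1\le t\le T).\tag{2}$$

**Algorithm 2: Bi-Level Optimization for MTS**

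1. Given a target $\bar\gamma$, minimize $K_T$ subject to (2) with $\gamma=\bar\gamma$. Write the value as $\beta_y\mathrm{OPT}(y)$.
2. Minimize $\gamma$ subject to (2) and $K_T\le\beta_y\mathrm{OPT}(y)$. Call the value $\gamma_y$.
3. Follow the resulting Markov chain while the input agrees with $y$. After the first deviation, follow a $c$-competitive baseline run on the whole input.

Both programs have $O(n^2T)$ variables. Lemma 2 below provides $c=O(\log^2n)$.

**Theorem 5.1.**

*(a) Suppose the first program is feasible. Under $y$, Algorithm 2 is $\beta_y$-consistent and $(\gamma_y+c+1)$-robust. No online algorithm has a consistency–robustness pair under $y$ that Pareto-dominates $(\beta_y,\gamma_y)$.*

*(b) For $0<\varepsilon\le1$ and $\bar\gamma=5+8/\varepsilon$, the program is feasible and $\beta_y\le1+\varepsilon$ for every $y$. The optimal robustness of $(1+\varepsilon)$-consistent algorithms with forecasts, on the worst $n$-state metric, is $\Theta(1/\varepsilon+\log^2n)$.*

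The proof is in Appendix C.

## 6 Concluding Remarks

We have determined the randomized tradeoff for MTS exactly against a baseline, and up to a constant factor against the offline optimum. The timing of the prediction matters greatly. For large $n$, online advice multiplies the competitive ratio by $e^{2/\varepsilon}$, while a forecast adds only $O(1/\varepsilon)$.

**Future Directions.** We have not determined the constant in Theorem 4.1, and Algorithm 2 is optimal for each prediction only up to the additive term $c+1$. Removing either loss appears to require a precise understanding of the competitive ratio without predictions. We also leave open the corresponding tradeoffs for deterministic algorithms and for the $k$-server problem.

## Appendix A: Proofs for Section 3

### A.1 Analysis of Algorithm 1

If $Y_T=0$, some threshold is active whenever $X_t>0$, and the algorithm pays nothing. We assume $Y_T>0$ from now on.

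**Lemma 1.**

*(i) Without the exit rule, $\mathbb E[\mathrm{ALG}]\le(1+2u)X_T$. Accurate advice never triggers the exit rule.*

*(ii) Suppose $x_0>0$ and $\phi(x)\ge Y_T$ for all $x>x_0$. Let $\xi$ be the first threshold above $x_0$. Let $\tau$ be the last time the advice is followed, with $\tau=0$ if there is none. With or without the exit rule, $X_\tau\le\xi$ and*
$$\mathbb E[\mathrm{ALG}]\le Y_T+2ux_0+\mathbb E[X_\tau+\delta(\xi)].$$

*Proof.* An *excursion* is a maximal interval $[t_1,t_2]$ in which the baseline is followed. It is *completed* if $t_2<T$.

We bound its cost by that of a longer route. Go from $a_{t_1-1}$ to $s_0$, and replay the baseline up to time $t_2$. If the excursion is completed, return through $s_0$ to $a_{t_1-1}$, and replay the advice up to time $t_2+1$. The triangle inequality gives
$$\mathrm{ALG}\le X_\tau+\sum_{\text{completed}}2\big(d(s_0,a_{t_1-1})+Y_{t_2}\big)+\mathbf 1_{\{\tau<T\}}\big(d(s_0,a_\tau)+Y_T\big).\tag{3}$$

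Consider an excursion not affected by the exit rule, and a threshold $x$ active at time $t_2$. This threshold has been active since $X_t$ first exceeded it. Hence $x\in[X_{t_1-1},X_{t_2})$, and different excursions receive different thresholds. Since $d(s_0,a_t)\le X_t$, we also have
$$d(s_0,a_{t_1-1})+Y_{t_2}\le\delta(x)+\phi(x)=w(x).$$
The thresholds have intensity $u/w$. So the expected sum of $w$ over the thresholds below any $x'$ is $ux'$. Applying this to (3) with $x'=X_T$ proves the bound in (i).

If the advice is accurate, replacing its first $t$ steps by an optimal prefix cannot lower its cost. If that prefix ends at $o$, then
$$X_t\le\mathrm{OPT}_t+d(o,a_t)\le2\,\mathrm{OPT}_t+d(s_0,a_t).$$
So the exit rule is not triggered.

For (ii), if $X_\tau>\xi$ then $\xi$ would be active at time $\tau$, a contradiction. Thus $d(s_0,a_\tau)\le\delta(\xi)$. The thresholds assigned to completed excursions are below $X_\tau$, so they are at most $x_0$. Now take expectations in (3). ∎

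### A.2 Proof of Theorem 3.1

**Upper bound.** For any $u,\rho>0$, take $\delta(x)=x$ and $\phi(x)=x/\rho$. Then $g(x)=(\ln x)/L$ with $L=(1+1/\rho)/u$. Apply Lemma 1 with $x_0=\rho Y_T$. Since $\mathbb E[\xi]=x_0(e^L-1)/L$,
$$\frac{\mathbb E[\mathrm{ALG}]}{Y_T}\le1+2u\rho+\frac{2\rho(e^L-1)}L=1+\frac{2(1+\rho e^L)}L.\tag{4}$$
For $u=(\beta_\rho-1)/2$ we have $L=2+\rho+\sigma$ and $\rho e^L=1/\sigma$, so (4) equals $\gamma_\rho$.

**Lower bound.** Fix a $(\beta,\gamma)$-combiner, and put $v=(\gamma-1)/2$. A *history* is a finite sequence of positive pairs $(X,Y)$, nondecreasing in both coordinates. It encodes the set requests $\{X,-Y\}$ on the line, with $s_0=0$, advice $X$ and baseline $-Y$. The two trajectories cost $X$ and $Y$.

Let $P$ and $Q$ be the expected distances the combiner has traveled to the right and to the left. Let $p$ be the probability that it is at $X$. Then $P-Q=pX-(1-p)Y$.

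A final request $\{X\}$ brings the cost to $X+2Q$, and a final request $\{-Y\}$ brings it to $Y+2P$. Therefore
$$0\le Q\le uX,\qquad0\le P\le vY.\tag{5}$$
If instead we append $(X',Y)$ with $X'>X$, then
$$P'\ge P+p'(X'-X),\qquad p'=\frac{P'-Q'+Y}{X'+Y}.\tag{6}$$
The mirror image of (6) holds when $Y$ increases.

Any finite family of these constraints involves a finite subset of the line, where the combiner satisfies them. The constraints are closed, and (5) bounds every variable. By compactness, we can assign $(P,Q)$ to all histories so that all constraints hold together.

Let $\bar P(\theta)$ and $\bar Q(\theta)$ be the suprema of $P/(X+Y)$ and $Q/(X+Y)$ over histories ending with $X/(X+Y)=\theta$. By (5), $\bar P(\theta)\le v(1-\theta)$ and $\bar Q(\theta)\le u\theta$. Divide (6) and its mirror image by $X+Y$, and take suprema. For $0<\theta<\theta'<1$ this gives
$$\bar P(\theta)-\bar P(\theta')\le(\theta'-\theta)\Big(\frac{\bar Q(\theta')}{1-\theta'}-1\Big),\qquad \bar Q(\theta')-\bar Q(\theta)\le(\theta'-\theta)\Big(\frac{\bar P(\theta)}{\theta}-1\Big).\tag{7}$$

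We now construct multipliers for (7). Put $\theta_0=\rho/(1+\rho)$ and $\theta_1=1/(1+\sigma)$, so that $\theta_0<\theta_1$. Define
$$\chi(\theta)=\ln\frac{\theta}{\rho(1-\theta)}-1-\rho,\qquad\omega_1=1+(1-\theta)\chi,\qquad\omega_2=1-\theta\chi.$$
Direct differentiation gives $\omega_1'=\omega_2/\theta$ and $\omega_2'=-\omega_1/(1-\theta)$. The equation defining $\sigma$ gives $\chi(\theta_1)=1/\theta_1$, and clearly $\chi(\theta_0)=-1/(1-\theta_0)$. Thus
$$\omega_1(\theta_0)=\omega_2(\theta_1)=0,\qquad\omega_1(\theta_1)=\frac1{\theta_1},\qquad\omega_2(\theta_0)=\frac1{1-\theta_0}.$$
Both multipliers are nonnegative on $[\theta_0,\theta_1]$, because $\omega_1/(1-\theta)$ increases and $\omega_2/\theta$ decreases. The derivative of $\theta\omega_1-(1-\theta)\omega_2$ is $2(\omega_1+\omega_2)$, so
$$\int_{\theta_0}^{\theta_1}(\omega_1+\omega_2)\,d\theta=1.$$

Partition $[\theta_0,\theta_1]$ into intervals $[\theta,\theta']$ of length $\Delta$. Multiply the two inequalities in (7) by $\omega_1(\theta)$ and $\omega_2(\theta')$ respectively, and sum by parts. The differential equations cancel the interior terms in $\bar P$ and $\bar Q$. The total error is $O(\Delta)$, since these two functions are bounded and the multipliers are smooth. Letting $\Delta\to0$ yields
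$$1\le\omega_1(\theta_1)\bar P(\theta_1)+\omega_2(\theta_0)\bar Q(\theta_0)\le v\sigma+u\rho.$$
Finally, $\rho(\beta_\rho-1)+\sigma(\gamma_\rho-1)=2(2+\rho+\sigma)/L=2$. ∎

## Appendix B: Proof of Theorem 4.1

### B.1 Two Lemmas

The first lemma removes the additive constant from Fact 1 and localizes the ratio. A similar repetition argument appears in [17].

**Lemma 2.** *Every metric has a randomized baseline with $\mathbb E[Y_T]=O(\log^2(k+1))\,\mathrm{OPT}$, where $k=N(2\,\mathrm{OPT})$.*

*Proof.* Take an $\alpha$-competitive algorithm on a metric of diameter $\Delta>0$. The supremum over inputs of $\mathbb E[\mathrm{ALG}]-\alpha\,\mathrm{OPT}$ is finite. Choose an input $I_0$ within $\Delta$ of it, and simulate $I_0$ before the real input $I$. The expected cost on $I$, including the initial move, is at most
$$\alpha\big(\mathrm{OPT}(I_0I)-\mathrm{OPT}(I_0)\big)+2\Delta\le\alpha\,\mathrm{OPT}(I)+(\alpha+2)\Delta.$$

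Stay at $s_0$ while $\mathrm{OPT}_t=0$. Afterward, let $D$ be the least integer power of two that is at least $\mathrm{OPT}_t$. Follow the algorithm just constructed for the ball of radius $D$ about $s_0$, run from the first task.

The optimal prefix stays in this ball. So the period with a given $D$ costs $O(\log^2(N(D)+1))\,D$ in expectation, including the switch. Sum over $D<2\,\mathrm{OPT}$. ∎

The second lemma is a high-probability form of Fact 2.

**Lemma 3.** *Let $k\ge2$, $\eta>0$ and $\alpha=(c_0/9)\log^2k$. There is a $k$-state metric $G$ of diameter at most $1$ with the following property. For every $B\ge1$ and every randomized algorithm on $G$, with any initial distribution, some sequence of set requests*

- *can be served offline from any state at cost at most $B/\alpha$, and*
- *costs the algorithm at least $B$ with probability at least $1-\eta$.*

*Proof.* Scale the metric of Fact 2 to diameter $1$, and put $\alpha_0=9\alpha$. Consider the finite zero-sum game with payoff $\mathrm{ALG}-\alpha_0\mathrm{OPT}$ on sequences of at most $T$ set requests. Its value is unbounded as $T\to\infty$. Otherwise, a limit of optimal behavioral strategies would be $\alpha_0$-competitive.

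Choose $T$ with value at least $\alpha_0+1$. By the minimax theorem, there is a distribution on these sequences on which every algorithm, from any state, has expected cost at least $e_0=\alpha_0(\mathbb E[\mathrm{OPT}]+1)$.

Concatenate $\lceil2B/e_0\rceil$ independent samples. Each sample costs the algorithm at most $T$. By Azuma's inequality there is $B_0\ge\max\{1,e_0\}$, independent of the algorithm, such that for $B\ge B_0$ the total cost is below $B$ with probability at most $\eta/3$. The offline cost from the worst initial state has expectation at most $3B/\alpha_0$.

By Markov's inequality, each required property fails for at most a third of the concatenations. So some concatenation has both. Rescale the metric by $1/B_0$. ∎

### B.2 The Upper Bound

Use the baseline of Lemma 2. Consistency follows from Lemma 1(i).

**Case I: $n\ge u^{-2}$.** Use the parameters of Section A.2 with $\rho=1/u$. By (4), the robustness is $O(e^{1/u}\log^2n)$. In this range $R^{n-1}=\Theta(e^{1/u})$ and $z\ge\sqrt n$, so this is the claimed bound.

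**Case II: $n<u^{-2}$.** Use the parameters (1) and the exit rule. Condition on the baseline's random choices. Write $Y=Y_T\ge\mathrm{OPT}$ and $k=N(2\,\mathrm{OPT})$. Put
$$x_0=\sup\{x:\phi(x)<Y\},\qquad j=N(x_0).$$
Then $4RY\le\rho_1Y\le x_0\le\rho_jY$. Define
$$\mu=\frac1{uR}=\frac n{1+z},\qquad\psi=\ln R-\frac1{1+z}\ge\frac1{2A}.$$
For $x\ge x_0$,
$$\ln\frac x{x_0}-\mu\big(g(x)-g(x_0)\big)=\int_{x_0}^x\Big(\frac1{x'}-\frac1{R\,w(x')}\Big)dx'.\tag{8}$$

Split the range of integration into intervals on which $N$ is constant. Consider one with left endpoint $a$ and $N=i$. On it $\delta\le a$. After substituting $x'=at$, the integrand is at most
$$\frac1t-\frac1{R(1+t/\rho_i)}.$$
This is nonpositive for $t\ge t^*=R/(1-R/\rho_i)$. Since $\rho_i\ge4R$, we have $t^*\le R+\frac43R^2/\rho_i\le2R$. For $t\le t^*$, the integrand is at most $1/t-1/R+2/\rho_i$. The integral of $1/t-1/R$ from $1$ to any point is at most $\psi$. So this interval contributes at most
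$$\psi+\frac{2(R-1)}{\rho_i}+\frac{3R^2}{\rho_i^2}.$$
By (1), $\sum_{i\ge1}(R-1)/\rho_i\le1$ and $\sum_{i\ge1}R^2/\rho_i^2\le1/8$.

There are at most $n-j+1$ intervals. If $j=N(2Y)$, the first one contributes nothing positive, because there $Rw(x')\le2RY+x'/4<x'$. With $\ell=\max\{j-1,N(2Y)\}$, the right side of (8) is therefore at most $(n-\ell)\psi+3$.

Now $\ell\ge k\ge1$, $j\le\ell+1$, and $\mu+(n-1)\psi\le(n-1)\ln R+1$. Combining these with $x_0\le\rho_jY$ and $\psi\ge1/(2A)$ gives
$$x\le\bar X\,e^{-\mu(1-g(x)+g(x_0))},\qquad\text{where}\quad\bar X=4e^5\,\frac Az\,R^{n-1}e^{-k/(4A)}\,Y.\tag{9}$$

The variable $g(\xi)-g(x_0)$ is uniform on $(0,1]$. By (9), $\xi$ is supported in $(x_0,\bar X]$, and its density there is at most $u/w$. Since $\delta\le w$,
$$\mathbb E[\delta(\xi)]\le u\bar X,\qquad\mathbb E[\xi]\le\bar X/\mu=uR\bar X.$$

The exit rule ensures $X_\tau\le\delta(\xi)+2Y$. Lemma 1(ii) then gives $\mathbb E[\mathrm{ALG}]\le3Y+4u\bar X$. Also $Y\le u\bar X$, because $u/z=1/n$ and
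$$R^{n-1}e^{-k/(4A)}\ge e^{-1}e^{n/(2(1+z))}\ge\frac n{2e(1+z)}.$$
Averaging over the baseline, we obtain
$$\frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}}=O\Big(\frac AnR^{n-1}e^{-k/(4A)}\log^2(k+1)\Big)=O\Big(\frac AnR^{n-1}\log^2(2+z)\Big).$$
Since $A/n=\Theta(1/n+u^2n)$, this is the claimed bound.

Without the exit rule, use $X_\tau\le\xi$ instead. This loses a factor $O(R)$, and $R\le3$ when $n\ge1/\varepsilon$. That proves the last sentence of the theorem. ∎

### B.3 The Lower Bound

**The metric.** Take a $k$-state metric $G$ of diameter at most $1$ that contains $s_0$. Add $n-k$ states $x_j=r^{j-1}$ on a ray, where $r=1+h$. The ray has the usual distances, and $x_j$ is at distance $x_j$ from every state of $G$. We choose $G$ and $h$ below.

Fix a $(1+2u)$-consistent, $\gamma$-robust algorithm. We build inputs from two operations.

- An *advance* increases the current index $j$ by one and issues the set request $G\cup\{x_j\}$.
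- A *block* is a sequence of tasks that are $0$ at the current $x_j$ and $\infty$ at the other states of the ray.

The advice is always the current $x_j$. A history $H$ begins with an advance to index $1$. Our choices will depend on the algorithm but not on its random bits, so the adversary is oblivious.

Let $q(H)$ be the probability that the algorithm ends in $G$. Otherwise it ends at $x_j$. Let $\Lambda(H)$ be its expected distance traveled along the ray toward $G$, plus half of its expected movement and service cost inside $G$. Put $\lambda(H)=\Lambda(H)/x_j$.

After a final request $\{x_j\}$, the advice is optimal with cost $x_j$, and the algorithm has paid $x_j+2\Lambda(H)$. If the input simply stops, the algorithm has paid at least $(1-q(H))x_j$ in expectation. Therefore
$$\lambda(H)\le u,\qquad\gamma\,\mathrm{OPT}(H)\ge(1-q(H))\,x_j.\tag{10}$$

Let $H_i$ denote $H$ followed by $i$ advances. An advance from index $j$ increases $\Lambda$ by at least $x_j$ times the increase in $q$. Thus $q(H_{i+1})-q(H_i)\le r\lambda(H_{i+1})-\lambda(H_i)$. Summing gives
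$$q(H_m)\le q(H)+u+h\sum_{i=1}^m\lambda(H_i).\tag{11}$$

**Case I: $z\le1$.** Take $G=\{s_0\}$ and $h=1/z$, so that $r=R$. After the first advance, issue one task with cost $4z$ at $s_0$. Then $2zq\le\Lambda\le u$, so $q\le1/(2n)$.

Advance $n-2$ more times. By (11) and $u\le1/n$,
$$q\le\frac1{2n}+\frac1n+\frac{n-2}n=1-\frac1{2n}.$$
Staying at $s_0$ costs $4z$. So (10) gives $\gamma\ge R^{n-2}/(8nz)\ge R^{n-1}/(16n)$, which has the required order.

**Case II: $z>1$ and $u>1/100$.** The claimed bound is $O(\log^2n)$, so it follows from Fact 2.

**Case III: $z>1$ and $u\le1/100$.** Take $G$ and $\alpha$ from Lemma 3, with $k=\lceil z\rceil$ and $\eta=u$. Put
$$h=\frac1z+14u\le1.14,\qquad\bar K=\frac14\min\{z,1/u\},\qquad m_0=\Big\lfloor\frac{1/u-5}h\Big\rfloor.$$
Note that $h/2\le\ln r\le h$.

*Blocks.* Let $H$ have index $j$, and let $1\le B\le2x_j$. Apply Lemma 3 to the algorithm that copies ours for as long as ours remains in $G$, and is arbitrary otherwise. This yields a block, said to have *size* $B$. Let $H'$ be $H$ followed by this block.

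Suppose our algorithm ends the block in $G$. Outside an event of probability at most $u$, it has either paid at least $B$ inside $G$ or moved from $x_j$ to $G$. Hence
$$\Lambda(H')\ge\Lambda(H)+(q(H')-u)B/2.\tag{12}$$
If $S(H)$ is the total size of the blocks in $H$, then $\mathrm{OPT}(H)\le S(H)/\alpha$.

Call $H$ *$K$-low* if $S(H)\le x_j/K$ and $q(H)\le3u$. By (10) and (12), the first advance followed by a block of size $1$ is $1$-low.

*The test.* Let $H$ be $K$-low with index $j$, where $K<\bar K$. Put
$$J=\Big\lceil\frac{\ln4}{\ln r}\Big\rceil,\qquad W_K=\Big\lceil\frac{8K\ln(\bar K/K)}h\Big\rceil.$$
For each $i$ with $J<i\le J+W_K$, consider appending to $H_i$ a block of size $B=x_{j+i}/(4K)$. Since $x_{j+i}\ge4x_j$, we have $B\ge S(H)\ge1$. The new total size is therefore at most $x_{j+i}/(2K)$.

If the new value of $q$ is at most $3u$, the new history is $2K$-low. Otherwise (10) and (12) give
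$$\lambda(H_i)\le u\Big(1-\frac1{4K}\Big).\tag{13}$$

Start with $K=1$. While $K<\bar K$ and some test produces a $2K$-low history, move to that history and double $K$. We stop at a $K$-low history $H$ in one of two situations.

- $K\ge\bar K$. Put $E=0$.
- $K<\bar K$, and (13) holds for all $W_K$ values of $i$. Put $E=\lfloor2\ln(\bar K/K)/h\rfloor$.

In the second situation, all tested values of $i$ are at most $m_0$, because
$$h(J+W_K)\le6+8K\ln(\bar K/K)\le6+\frac3{4u}\le hm_0.$$
Moreover, $W_K/(4K)\ge E$. So in both situations $\sum_{i=1}^{m_0+E}\lambda(H_i)\le um_0$, and (11) gives
$$q(H_{m_0+E})\le4u+hum_0\le1-u.$$
In both situations we also have $Kr^E\ge\bar K/r$. By (10),
$$\gamma\ge\alpha uK\,r^{m_0+E}\ge\alpha u\bar K\,r^{m_0-1}\ge e^{-7}\alpha u\bar K\,r^{1/(uh)}.$$

The function $h\mapsto\ln(1+h)/h$ has derivative at least $-1/2$. Comparing its values at $h$ and at $1/z$ gives $r^{1/(uh)}\ge e^{-7}R^n$. Therefore
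$$\gamma=\Omega\big(R^n\min\{1,u^2n\}\log^2(2+z)\big).$$
This has the required order, because $1/n<u^2n$ when $z>1$.

*Counting states.* It remains to check that the ray is long enough. There are at most $2\bar K$ powers of two $K$ with $1\le K<\bar K$. Their sum of $K\ln(\bar K/K)$ is at most $3\bar K$. So all tests together advance the index by at most $36\bar K/h\le9z/h$.

Also $E\le z/h$, $m_0\le1/(uh)$, and $k+1\le4z/h$. The number of states used is at most
$$\frac{14z}h+\frac1{uh}=n.$$
This completes the proof of Theorem 4.1. ∎

## Appendix C: Proof of Theorem 5.1

**Part (a).** Take any algorithm with consistency $\beta'$ and finite robustness $\gamma'$ under $y$. Its run on $y$ defines a flow $\pi$. Consider the first $t$ forecast tasks followed by the set request $\{o_t\}$. This input has optimum $\mathrm{OPT}_t$, so $\pi$ satisfies (2) with $\gamma=\gamma'$.

If $\gamma'\le\gamma_y\le\bar\gamma$, the first program gives $\beta'\ge\beta_y$. If $\beta'\le\beta_y$, the second program gives $\gamma'\ge\gamma_y$. So $(\beta',\gamma')$ does not dominate $(\beta_y,\gamma_y)$.

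Algorithm 2 pays at most $\beta_y\mathrm{OPT}(y)$ on $y$ in expectation. On any other input, let $t$ be the length of the common prefix with $y$. After time $t$, bound the algorithm's cost by moving through $o_t$ to $s_0$ and replaying the baseline. By (2), its total expected cost is at most
$$\gamma_y\mathrm{OPT}_t+d(o_t,s_0)+c\,\mathrm{OPT}\le(\gamma_y+1+c)\,\mathrm{OPT}.$$

**Part (b).** Let $P=\mathrm{OPT}(y)$ and $P_i=\varepsilon P2^{-i}/4$ for $i\ge0$. Define a trajectory on the forecast as follows.

- While $\mathrm{OPT}_t=0$, stay at $s_0$.
- While $P_{i+1}<\mathrm{OPT}_t\le P_i$, follow an optimal trajectory for the longest prefix of optimal cost at most $P_i$.
- Once $\mathrm{OPT}_t>P_0$, follow an optimal trajectory for $y$.

Phase $i$ costs at most $2P_i$, including the trips from and back to $s_0$. The total is thus at most $P+4P_0=(1+\varepsilon)P$.

In phase $i$, the left side of (2) is at most $4P_i+\mathrm{OPT}_t\le9\,\mathrm{OPT}_t$. In the last phase, it is at most $(2+\varepsilon)P+\mathrm{OPT}_t\le(5+8/\varepsilon)\mathrm{OPT}_t$. This proves feasibility. Part (a) and Lemma 2 now give robustness $O(1/\varepsilon+\log^2n)$.

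For the lower bound, Fact 2 gives $\Omega(\log^2n)$. Next take states $s_0$ and $s$ at distance $1$, with infinite costs on all other states. Forecast a task costing $2\varepsilon$ at $s_0$ and $0$ at $s$, followed by the set request $\{s\}$. A $(1+\varepsilon)$-consistent algorithm must move to $s$ at the first step with probability at least $1/2$. If the input ends after that step, its ratio is at least $1/(4\varepsilon)$. The larger of the two lower bounds is $\Omega(1/\varepsilon+\log^2n)$. ∎
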